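\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ct}{\mathcal{C}_{tem}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Pathwise Uniqueness for the Stochastic Heat Equation
with H\"older Noise Coefficient and Continuous Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Mytnik and Neuman proved pathwise uniqueness for the stochastic heat equation
with space-time white noise when the noise coefficient is H\"older continuous of
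index $\gamma>3/4$ and the drift is continuous and removable by a change of
measure. We give a short proof, based on one stability estimate for equations with
Lipschitz coefficients. No uniqueness theorem for H\"older coefficients is assumed;
the theorem of Mytnik and Perkins is obtained along the way. The original
statement also lets the drift depend on the past of the noise. An example shows
that it is false in that generality.

\section{Introduction and main results}

This note concerns the equation
\begin{equation}\label{SHE}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+b(t,x,u(t,x))
+\sigma(t,x,u(t,x))\dot W,\qquad t\ge0,\ x\in\R,
\end{equation}
where $W$ is a space-time white noise on a filtered space
$(\Omega,\F,\F_t,P)$ satisfying the usual conditions.

For Lipschitz coefficients, existence and uniqueness are due to Walsh
\cite{Walsh} and, on the whole line, Shiga \cite{Shiga}. Mytnik and Perkins
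\cite{MP} proved pathwise uniqueness for Lipschitz $b$ and $\gamma$-H\"older
$\sigma$ with $\gamma>3/4$, by a long Yamada--Watanabe argument. Uniqueness can
fail for $\gamma<3/4$ \cite{MMP}. Recently Li, Xiong and Yang \cite{LXY} found a
much shorter proof, again for Lipschitz $b$, which also covers $\gamma=3/4$.

Irregular drifts were treated for nondegenerate Lipschitz $\sigma$ by Gy\"ongy and
Pardoux \cite{GP} and Gy\"ongy \cite{Gy}, and for possibly degenerate H\"older
$\sigma$ by Mytnik and Neuman \cite{MN}. Our purpose is to simplify the proof of
the main result of \cite{MN}. We first fix the setting.

\paragraph{Notation.}
$\Ct$ is the space of continuous $f:\R\to\R$ for which all the norms
$\sup_x e^{-\lambda|x|}|f(x)|$, $\lambda>0$, are finite, with the topology of these
norms. Initial conditions are nonrandom elements of $\Ct$. The heat kernel is
$G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $Gu_0$ is the function
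$(t,x)\mapsto (G_t*u_0)(x)$. For predictable fields $\beta,\alpha$ put
\[
I(\beta,\alpha)(t,x)=\int_0^t\!\int_\R G_{t-s}(x-y)
\big[\beta(s,y)\,dy\,ds+\alpha(s,y)\,W(ds,dy)\big].
\]
A \emph{coefficient} is a predictable function $f(t,x,r,\omega)$ that is continuous
in $r\in\R$. We suppress $\omega$ and write $f(u)$ for the field $f(t,x,u(t,x))$.
The augmented filtration of $W$ is $\F^W_t$.

\begin{definition}
A \emph{solution} of \eqref{SHE}$(b,\sigma)$ from $u_0$ is an $\F_t$-adapted process
$u$ with paths in $\mathcal C(\R_+,\Ct)$ such that $u=Gu_0+I(b(u),\sigma(u))$ a.s.\
at each $(t,x)$. It is \emph{strong} if it is $\F^W_t$-adapted.
\end{definition}

The hypotheses are those of \cite{MN}. There are $\gamma>3/4$ and $R_1,R_2>0$,
and for each $T>0$ there are nonrandom $K,R_0$, such that for $t\le T$ and
$x,r,r'\in\R$,
\begin{gather}
|b(t,x,r)|+|\sigma(t,x,r)|\le K(1+|r|),\label{grow}\\
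|\sigma(t,x,r)-\sigma(t,x,r')|\le R_0e^{R_1|x|}(1+|r|+|r'|)^{R_2}|r-r'|^\gamma .
\label{hol}
\end{gather}
Because of \eqref{grow}, we may and do assume $\gamma<1$ and $R_2\ge1$.

Our first result is a comparison theorem, in which the coefficients may be random.

\begin{theorem}\label{comp}
Let the coefficients $b,\sigma$ satisfy \eqref{grow} and \eqref{hol}, and let
$u_0\in\Ct$. Then \eqref{SHE}$(b,\sigma)$ has solutions $\underline u,\overline u$
from $u_0$ with the following properties.
\begin{itemize}
\item[(a)] Let $u$ solve \eqref{SHE}$(b',\sigma)$, where $b'$ has linear growth as in
\eqref{grow}. If $b'\le b$ and $u(0,\cdot)\le u_0$, then $u\le\overline u$ a.s.
If $b'\ge b$ and $u(0,\cdot)\ge u_0$, then $u\ge\underline u$ a.s.
\item[(b)] If $b,\sigma$ are $\F^W_t$-predictable, then $\underline u,\overline u$ are
strong. If $b,\sigma$ are nonrandom, the law of $(\underline u,\overline u,W)$
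depends only on $b,\sigma,u_0$.
\item[(c)] If $b$ is Lipschitz in $r$, uniformly in $(t,x,\omega)$, then
$\underline u=\overline u$. Hence this is the only solution from $u_0$.
\end{itemize}
\end{theorem}

This contains the uniqueness theorem of \cite{MP} and the comparison theorem of
\cite{MN}. The main result needs one more hypothesis.

\paragraph{Assumption A.}
There is a predictable function $Z$ with $b=Z\sigma$ such that every \emph{strong}
solution $u$ of \eqref{SHE}$(b,\sigma)$ from $u_0$ satisfies
\[
\int_0^T\!\int_\R Z(t,x,u(t,x))^2\,dx\,dt<\infty\quad\text{a.s., for every }T>0 .
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{MN}}]\label{main}
Let $u_0\in\Ct$, and let $b,\sigma$ be nonrandom coefficients satisfying
\eqref{grow}, \eqref{hol} and Assumption A. Then \eqref{SHE}$(b,\sigma)$ has a strong
solution from $u_0$, and every solution from $u_0$, strong or not, equals it a.s.
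In particular, pathwise uniqueness holds.
\end{theorem}

The application given in \cite{MN} follows at once.

\begin{corollary}\label{cor}
Let $\sigma(r)=|r|^p$ and $b(r)=-|r|^q$ with $3/4<p<q\le1$, and let
$0\le u_0(x)\le Ce^{-|x|}$ be continuous. Then pathwise uniqueness holds among
nonnegative solutions from $u_0$.
\end{corollary}

\begin{remark}\label{counter}
The statement in \cite{MN} allows $b$ to be $\F^W_t$-predictable. We have omitted
this case because the statement is then false. Take $\sigma\equiv1$, $u_0=0$,
$V=I(0,1)$, $g(t,x)=G_{1+t}(x)$, and
\[
b(t,x,r)=Z(t,x,r)=2\min\Big\{\sqrt{g(t,x)\,|r-V(t,x)|},\ t\,g(t,x)\Big\}.
\]
This drift is $\F^W_t$-predictable and continuous in $(t,x,r)$. Since
$0\le b\le 2tg$, conditions \eqref{grow}, \eqref{hol} and Assumption A hold. But
$b(V)=0$, while $b(V+t^2g)=2tg$ and $I(2tg,0)=t^2g$. So $V$ and $V+t^2g$ are two
different strong solutions. What remains true for random drifts is
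Theorem~\ref{comp}.
\end{remark}

The proof in \cite{MN} starts from the theorem of \cite{MP}, extended to random
drifts. It then uses tightness and Skorohod's representation for the comparison
theorem, two monotone limits to construct a solution, and the
Yamada--Watanabe--Engelbert theorem of \cite{Kurtz}. Replacing \cite{MP} by
\cite{LXY} shortens only the first of these ingredients. We use none of them.
Instead, Lemma~\ref{key} shows that an error $\delta$ in an $L$-Lipschitz noise
coefficient moves the solution by $O(L^3\delta)$ in $L^1$. A $\gamma$-H\"older
function is within $O(L^{-\gamma/(1-\gamma)})$ of an $L$-Lipschitz one, and
$\gamma/(1-\gamma)>3$ exactly when $\gamma>3/4$. So one sequence of Lipschitz
equations, on the given probability space, converges to the largest solution,
and another to the smallest. Girsanov's theorem shows that the two limits agree.

The closest earlier work is \cite{LXY}. From there we take the idea of combining
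an $L^1$ bound that ignores the size of the noise coefficient with an $L^2$ error
bound on the time scale $L^{-4}$. Li, Xiong and Yang linearize the difference of
two solutions and restart it on a time grid. Our version is one-sided, needs
neither step, and also yields existence, but it does not reach $\gamma=3/4$. In
place of the grid we use a feedback term, as in the generalized couplings of Kulik
and Scheutzow \cite{KS}. Han \cite{Han} applied these to prove weak uniqueness for
nondegenerate $\sigma$ and $\gamma>3/4$. There the feedback is removed by a change
of measure, whereas here it is absorbed by comparison, so $\sigma$ may vanish.
That order preservation gives $L^1$ bounds is the principle of Crandall and Tartar
\cite{CT}. Combining comparison with uniqueness in law is the strategy of
\cite{GP,Gy,MN}.

Section~\ref{sec2} contains the proof of Theorem~\ref{comp}, and
Section~\ref{sec3} those of Theorem~\ref{main} and Corollary~\ref{cor}.

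\section{Proof of Theorem \ref{comp}}\label{sec2}

\subsection{Auxiliary Lemmas}

\paragraph{Notation.}
Fix $T>0$. For a field $f$ on $[0,T]\times\R$ put
\[
\|f\|_{p,\lambda}=\sup_{t\le T,\,x\in\R}e^{-\lambda|x|}\big(E|f(t,x)|^p\big)^{1/p}.
\]
Let $\M$ be the class of predictable fields for which this is finite for all
$p\ge1$ and $\lambda>0$. A coefficient $c$ is called \emph{$L$-Lipschitz} if it is
Lipschitz in $r$ with nonrandom constant $L$ and $c(0)\in\M$. Let $I_\kappa$ be
defined like $I$, with the kernel $e^{-\kappa t}G_t$ in place of $G_t$.

\medskip
The heat kernel satisfies, for $t\le T$,
\begin{equation}\label{ker}
\int G_t(x-y)e^{\lambda|y|}dy\le C_{\lambda,T}\,e^{\lambda|x|},\qquad
\int G_t(x-y)^2e^{2\lambda|y|}dy\le C_{\lambda,T}\,t^{-1/2}e^{2\lambda|x|}.
\end{equation}
Since $\int_0^\infty e^{-2\kappa t}t^{-1/2}dt=C\kappa^{-1/2}$, the inequalities of
Burkholder and Minkowski give, for $p\ge2$ and $\kappa\ge1$,
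\begin{equation}\label{damp}
\|I_\kappa(\beta,\alpha)\|_{p,\lambda}\le C_{p,\lambda,T}\,\kappa^{-1/4}
\big(\|\beta\|_{p,\lambda}+\|\alpha\|_{p,\lambda}\big).
\end{equation}
We use three standard facts; see \cite[Chapter 3]{Walsh} and
\cite[Sections 2 and 6]{Shiga}.
\begin{itemize}
\item[(S1)] If $\beta,\alpha\in\M$, then $X=I(\beta,\alpha)$ is in $\M$ and has a
version with paths in $\mathcal C([0,T],\Ct)$, which we always use. The identity
$(\partial_t-\frac12\Delta)X=\beta+\alpha\dot W$ holds a.s.\ against each test
function in $\mathcal C_c^\infty((0,T)\times\R)$.
\item[(S2)] If $c,a$ are Lipschitz coefficients, then $w=Gw_0+I(c(w),a(w))$ has
exactly one solution in $\M$, the limit of the Picard iterates.
\item[(S3)] Under \eqref{grow}, every solution $u$ from $u_0$ satisfies
$\|u\|_{p,\lambda}\le C(p,\lambda,K,T,u_0)$.
\end{itemize}
Fact (S1) comes from Kolmogorov's criterion and the stochastic Fubini theorem.
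Facts (S2) and (S3) follow from \eqref{damp} in the norm
$\|e^{-\kappa t}f\|_{p,\lambda}$ with $\kappa$ large. For (S3), one first stops $u$
when $\sup_xe^{-\lambda|x|}|u(t,x)|$ reaches a high level.

The first lemma is the classical comparison theorem for Lipschitz coefficients
\cite{Mueller,Shiga}. As our coefficients contain unbounded random terms, we
include a proof. It uses the truncation familiar from the method of sub- and
supersolutions.

\begin{lemma}\label{lip}
Let $c,a$ be Lipschitz coefficients and let $y\in\M$ solve $y=Gy_0+I(c(y),a(y))$.
Suppose that $v=Gv_0+I(\beta,a(v))$, where $v,\beta\in\M$, $v_0\le y_0$ and
$\beta\le c(v)$. Then $v\le y$ a.s.
\end{lemma}

\begin{proof}
By (S2), solve $\hat y=Gy_0+I(c(\hat y\vee v),a(\hat y\vee v))$. It suffices to show
that $d=\hat y-v\ge0$, for then $\hat y=y$ by uniqueness. We have
$d=G(y_0-v_0)+I(\beta',\alpha')$, where $\beta'=c(v)-\beta\ge0$ and $\alpha'=0$ on
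the random open set $O=\{(t,x):0<t<T,\ d(t,x)<0\}$.

Let $\rho_j\ge0$ be a smooth mollifier on $\R^2$ supported in the ball of radius
$1/j$, and let $d_j=d*\rho_j$. For each $z\in(1/j,T-1/j)\times\R$, (S1) gives
\[
(\partial_t-\tfrac12\Delta)d_j(z)=\int\rho_j(z-\zeta)\beta'(\zeta)\,d\zeta
+\int\rho_j(z-\zeta)\alpha'(\zeta)\,W(d\zeta)\quad\text{a.s.}
\]
On the event $\{\operatorname{dist}(z,O^c)>1/j\}$ the stochastic integral has zero
quadratic variation, so it vanishes a.s. Taking rational $z$ and using the
continuity of the left side, we find that a.s., for all $j$,
\begin{equation}\label{super}
(\partial_t-\tfrac12\Delta)d_j\ge0\quad\text{on }
\{z:\operatorname{dist}(z,O^c)>1/j\}.
\end{equation}

The rest is the deterministic minimum principle. Let $h=e^t\cosh x$, $\eps>0$ and
$t_0<T$. The set $D=\{t\le t_0,\ d+\eps h\le0\}$ is a compact subset of $O$, because
$d(0,\cdot)\ge0$ and $d$ has paths in $\mathcal C([0,T],\Ct)$. Suppose that
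$d+\eps h<0$ somewhere in $D$. Since $d_j\to d$ uniformly on $D$, for large $j$ the
minimum of $d_j+\eps h$ over $D$ is attained at a point $z$ where $d+\eps h<0$.
Then $D$ is a neighborhood of $z$ in $(0,t_0]\times\R$, so
$(\partial_t-\frac12\Delta)(d_j+\eps h)(z)\le0$. This contradicts \eqref{super}, as
$(\partial_t-\frac12\Delta)h=h/2>0$. Hence $d\ge-\eps h$ for $t\le t_0$. Let
$\eps\downarrow0$ and $t_0\uparrow T$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $c$ be $B$-Lipschitz and let $a$ be $L$-Lipschitz, with $1\le B\le L$. Let
$w\in\M$ solve $w=Gw_0+I(c(w),a(w))$. Suppose that $u=Gu_0+I(\beta,\alpha)$, where
$\beta,\alpha\in\M$, $u_0\le w_0$ and $\beta\le c(u)$. Then for every $\lambda>0$,
\[
\|(u-w)^+\|_{1,\lambda}\le C_{\lambda,T}\,e^{BT}L^3\,\|\alpha-a(u)\|_{2,\lambda}.
\]
If instead $u_0\ge w_0$ and $\beta\ge c(u)$, the same bound holds for $(w-u)^+$.
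\end{lemma}

\begin{proof}
The second assertion follows from the first by changing signs. Put
$\delta=\|\alpha-a(u)\|_{2,\lambda}$ and $\kappa=(2C_0L)^4$, where $C_0\ge1$ is the
constant in \eqref{damp} for $p=2$.

We first trade the error in the noise for an error in the drift. By (S2), solve
\[
v=Gu_0+I\big(\beta+\kappa(u-v),\,a(v)\big).
\]
The difference $\xi=u-v$ solves the linear equation $\xi=I(-\kappa\xi,\alpha-a(v))$.
By stochastic Fubini, so does $I_\kappa(0,\alpha-a(v))$, and therefore the two are
equal. Now \eqref{damp} gives
\[
\|\xi\|_{2,\lambda}\le\frac1{2L}\|\alpha-a(v)\|_{2,\lambda}
\le\frac1{2L}\big(\delta+L\|\xi\|_{2,\lambda}\big),
\]
so $\|\xi\|_{2,\lambda}\le\delta/L$. Put $g=2\kappa|\xi|$. Since $B\le\kappa$,
\begin{equation}\label{g}
\beta+\kappa\xi\le c(v)+g,\qquad \|g\|_{1,\lambda}\le32\,C_0^4L^3\delta .
\end{equation}

Next let $y$ solve $y=Gw_0+I(c(y)+g,a(y))$. Lemma~\ref{lip}, with drift $c+g$,
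gives both $v\le y$ and $w\le y$. Hence
\begin{equation}\label{split}
(u-w)^+\le|\xi|+(y-w).
\end{equation}
As $y-w\ge0$, its $L^1$ norm is its mean $m=E(y-w)$, to which the stochastic
integrals contribute nothing. Thus
\[
m(t,\cdot)\le\int_0^tG_{t-s}*\big(Bm(s,\cdot)+Eg(s,\cdot)\big)\,ds .
\]
Iteration yields $m(t,\cdot)\le\int_0^te^{B(t-s)}G_{t-s}*Eg(s,\cdot)\,ds$. By
\eqref{ker}, $\|y-w\|_{1,\lambda}\le C_{\lambda,T}e^{BT}\|g\|_{1,\lambda}$.
Together with \eqref{g} and \eqref{split}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

\paragraph{Step 1. Lipschitz Approximation.}
For a coefficient $f$ with $|f|\le K(1+|r|)$ on $[0,T]$, and for $L\ge2K$, let
\[
f^{(L)}(t,x,r)=\sup_{r'\in\mathbb Q}\big\{f(t,x,r')-L|r'-r|\big\}.
\]
This coefficient is $L$-Lipschitz, decreases in $L$, and satisfies
$f\le f^{(L)}\le K(1+|r|)$. Only points with $(L-K)|r'-r|\le2K(1+|r|)$ matter in the
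supremum. Hence $f^{(L)}\to f$ locally uniformly in $r$ as $L\to\infty$, and we may
always assume $|r'-r|\le2(1+|r|)$.

Let $\theta=\gamma/(1-\gamma)>3$. Since
$\sup_{h\ge0}(\Lambda h^\gamma-Lh)\le\Lambda^{1/(1-\gamma)}L^{-\theta}$,
condition \eqref{hol} gives
\[
0\le\sigma^{(L)}(t,x,r)-\sigma(t,x,r)\le
C\big(e^{R_1|x|}(1+|r|)^{R_2}\big)^{1/(1-\gamma)}L^{-\theta}.
\]
Fix $\lambda=1+R_1/(1-\gamma)$ and put $k=R_2/(1-\gamma)$. Then for $u\in\M$,
\begin{equation}\label{rate}
\|\sigma^{(L)}(u)-\sigma(u)\|_{2,\lambda}\le
C\big(1+\|u\|_{2k,1/k}^k\big)L^{-\theta}.
\end{equation}
For integers $n\ge2K$ set $L_n=e^{n^2}$, $b_n=b^{(n)}$ and
$\sigma_n=\sigma^{(L_n)}$. Let $u_n$ be the solution of \eqref{SHE}$(b_n,\sigma_n)$
from $u_0$. By (S3), the sequence $(u_n)$ is bounded in each of the norms of $\M$.

\paragraph{Step 2. Convergence.}
The numbers $\eps_n=e^{nT}L_n^{3-\theta}$ are summable. Let $u$ be as in (a), with
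$b'\le b$ and $u(0,\cdot)\le u_0$. We apply Lemma~\ref{key} with $w=u_n$, first to
$u$ and then to $u_{n+1}$. The drift condition holds because
$b'\le b\le b_{n+1}\le b_n$. The noise errors are bounded by \eqref{rate}, because
$\sigma\le\sigma_{n+1}\le\sigma_n$. This gives
\begin{equation}\label{two}
\|(u-u_n)^+\|_{1,\lambda}\le C\eps_n,\qquad
\|(u_{n+1}-u_n)^+\|_{1,\lambda}\le C\eps_n,
\end{equation}
with constants independent of $n$.

Fix $(t,x)$. Using $|r|=2r^+-r$, the second bound in \eqref{two}, and the
boundedness of $Eu_n(t,x)$, we get $\sum_nE|u_{n+1}(t,x)-u_n(t,x)|<\infty$. So
$u_n(t,x)$ converges a.s. Let $\overline u$ be the limit where it exists, and $0$
elsewhere. By Fatou's lemma, $\overline u\in\M$.

At each $(t,x)$ we have $b_n(u_n)\to b(\overline u)$ and
$\sigma_n(u_n)\to\sigma(\overline u)$ a.s., and also in $L^2$ by the moment bounds.
Dominated convergence and \eqref{ker} then give
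$\overline u=Gu_0+I(b(\overline u),\sigma(\overline u))$ a.s.\ at each $(t,x)$. By (S1),
$\overline u$ has a version with paths in $\mathcal C([0,T],\Ct)$, and this version is a
solution. By uniqueness in (S2), the $u_n$ do not depend on $T$, so $\overline u$ is
defined for all times.

\paragraph{Step 3. Properties of the Limit.}
The first bound in \eqref{two} gives $E(u-\overline u)^+(t,x)=0$ for all $(t,x)$. By
continuity, $u\le\overline u$ everywhere, a.s. To construct $\underline u$, repeat
Steps 1 and 2 with $b_n=-(-b)^{(n)}$ and the \emph{same} $\sigma_n$, using the second
assertion of Lemma~\ref{key}. This proves (a).

Both $\underline u$ and $\overline u$ are obtained from Picard iterates by limits in
probability. If $b,\sigma$ are $\F^W_t$-predictable, the iterates are
$\F^W_t$-adapted. If $b,\sigma$ are nonrandom, the joint law of the iterates and $W$
is the same on every probability space. This proves (b).

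If $b$ is Lipschitz, then $b^{(n)}=-(-b)^{(n)}=b$ for large $n$. The two
approximating sequences then coincide, which proves (c).\qed

\section{Proof of Theorem \ref{main}}\label{sec3}

We use Girsanov's theorem in the following form \cite[Theorem 10.14]{DZ}. Let $z$ be
a predictable field with $\iint z^2$ bounded by a constant. Then
\begin{equation}\label{gir}
dQ=\exp\Big(-\iint z\,dW-\frac12\iint z^2\Big)\,dP
\end{equation}
defines a probability measure equivalent to $P$, under which
$\widetilde W(dt,dx)=W(dt,dx)+z\,dt\,dx$ is an $\F_t$-white noise.

\paragraph{Step 1. Reduction to Equality in Law.}
We may replace $Z$ by the nonrandom function $(b/\sigma)\one_{\{\sigma\ne0\}}$, since
this does not increase $|Z|$. Fix $T$, and for a path $f$ define
\[
A_t(f)=\int_0^t\!\int_\R Z(f)^2\,dx\,ds,\qquad
\tau_N(f)=T\wedge\inf\{t:A_t(f)\ge N\}.
\]
By Theorem~\ref{comp}, every solution from $u_0$ lies between the strong solutions
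$\underline u$ and $\overline u$. By Assumption A, both have $A_T<\infty$ a.s. It
suffices to show that all solutions $v$ from $u_0$ with $A_T(v)<\infty$ a.s.\ have the
same law on $[0,T]$. Indeed, the nonnegative continuous field
$\overline u-\underline u$ then has mean zero, and so vanishes.

\paragraph{Step 2. Removing the Drift.}
Take such a $v$. Put $\tau=\tau_N(v)$ and $z=Z(v)\one_{\{t\le\tau\}}$, so that
$\iint z^2\le N$, and define $Q$ and $\widetilde W$ by \eqref{gir}. In this step we
work under $Q$ with the noise $\widetilde W$, and write $\widetilde I$ for the
corresponding operator. Since $b=Z\sigma$, the process $v$ solves
\eqref{SHE}$(b\one_{\{t>\tau\}},\sigma)$. Let $V$ be the solution of
\eqref{SHE}$(0,\sigma)$ from $u_0$.

For $X=v$ and $X=V$, the field
$X'=Gu_0+\widetilde I(0,\sigma(X)\one_{\{t\le\tau\}})$ agrees with $X$ up to time $\tau$.
Hence $v'$ and $V'$ both solve \eqref{SHE}$(0,\sigma\one_{\{t\le\tau\}})$.
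Theorem~\ref{comp}(c) gives $v'=V'$, and so $v=V$ on $[0,\tau]\times\R$.

\paragraph{Step 3. Identification of the Law.}
It follows that $\tau=\tau_N(V)$ and $z=Z(V)\one_{\{t\le\tau_N(V)\}}$. For every
bounded measurable $\Phi$, \eqref{gir} now gives
\[
E^P\Phi\big(v(\cdot\wedge\tau)\big)=E^Q\bigg[\Phi\big(V(\cdot\wedge\tau_N(V))\big)
\exp\bigg(\int_0^{\tau_N(V)}\!\!\int_\R Z(V)\,d\widetilde W
-\frac12A_{\tau_N(V)}(V)\bigg)\bigg].
\]
Because $Z$ is nonrandom, the right side is determined by the $Q$-law of
$(V,\widetilde W)$. (This is the point that fails in Remark~\ref{counter}.) By
Theorem~\ref{comp}(b) and (c), that law does not depend on $v$. Finally,
$\tau_N(v)=T$ for all large $N$, $P$-a.s. Letting $N\to\infty$ shows that the law of
$v$ on $[0,T]$ is the same for all $v$ considered in Step 1.\qed

\paragraph{Proof of Corollary \ref{cor}.}
Nonnegative solutions also solve the equation with $\sigma=(r^+)^p$ and
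$b=-(r^+)^q$, for which $Z=-(r^+)^{q-p}$. Let $u$ be any solution of this equation,
and let $V$ solve \eqref{SHE}$(0,\sigma)$, both from $u_0$. By
Theorem~\ref{comp}, $u\le V$ and $0\le V$. Since $2(q-p)<1$, Jensen's inequality gives
$EZ(u)^2\le(EV)^{2(q-p)}=(Gu_0)^{2(q-p)}$, which is integrable on
$[0,T]\times\R$. So Assumption A holds and Theorem~\ref{main} applies.\qed

\end{document}
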